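\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,microtype,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Polynomiality of Frobenius multiplicities]{A short proof of the
polynomiality of Frobenius multiplicities for Grassmannians of two-planes}
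\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyle recently showed that, in characteristic $p\ge\max\{n-2,3\}$, the
entries of the Frobenius multiplicity matrix of the Pl\"ucker ring of
$\Gr(2,n)$ are polynomials in $p$ of degree at most $2n-3$. We give a
short proof, starting from the list of Frobenius summands found by
Raedschelders, \v Spenko and Van den Bergh. Frobenius duality confines
the multidegree shifts of the syzygy summands to a box, and in each
degree of that box the problem concerns a tilting resolution of a single
symmetric power. This gives explicit formulas for all entries by one
argument for all admissible primes. The formulas also give short proofs
of Lyle's general results on the $F$-signature, including its limit as
$p\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}
Fix $n\ge4$ and an algebraically closed field $\Bbbk$ of characteristic
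$p\ge\max\{n-2,3\}$. We call such primes \emph{admissible}. The
Pl\"ucker ring
\[
 C_n=\Bbbk[\Gr(2,n)]=\Sym(\Bbbk^n\otimes\Bbbk^2)^{\SL_2},\qquad
 d:=\dim C_n=2n-3,
\]
has \emph{finite Frobenius representation type} in the sense of
\cite{SVdB}. More precisely, Raedschelders, \v Spenko and Van den Bergh
\cite{RSVdB1,RSVdB2} show that the indecomposable summands of the
Frobenius pushforwards $F^e_*C_n$ are, up to shift, the members of a
family
\[
 \mathscr G_n=\{S\{j\}:0\le j\le n-3\}\cup\{K\{j,k\}:1\le j,k\le n-3\}
\]
of \emph{covariant} and \emph{syzygy} modules. Let $A=A_n(p)$ be the
matrix whose entry $A_{M',M}$ is the number of shifted copies of the
\emph{target} $M'\in\mathscr G_n$ in the pushforward $F_*M$ of the
\emph{source} $M\in\mathscr G_n$. The column of $S\{0\}=C_n$ was found in
\cite{RSVdB1}. Lyle \cite{Lyle} computed the whole matrix and obtained
the following theorem, which we reprove.

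\begin{theorem}[{\cite[Theorem~1.1]{Lyle}}]\label{thm:A}
For each $n\ge4$ there is a matrix over $\mathbb Q[x]$, with entries of
degree at most $2n-3$, whose value at every prime $p\ge\max\{n-2,3\}$ is
$A_n(p)$.
\end{theorem}

As in \cite{Lyle}, the proof produces nonrecursive formulas for the
entries; see Propositions~\ref{prop:cov} and~\ref{prop:syz} and
equation~\eqref{eq:covtargets}. Our formulas also lead quickly to Lyle's
second main theorem, on the $F$-signature $s_p(C_n)$. Below, $B_{2n-2}$
is a Bernoulli number.

\begin{theorem}[{\cite[Theorem~1.2]{Lyle}}]\label{thm:B}
Fix $n\ge4$ and let $p$ range over the admissible primes.
\begin{enumerate}
\item For $M\in\mathscr G_n$, the limit
$v_M=\lim_{e\to\infty}p^{-de}(A^e)_{M,C_n}$ exists and is given by one
rational function of $p$. This applies to $s_p(C_n)=v_{C_n}$.
\item The matrix $A$ has left eigenvectors that do not depend on $p$,
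with eigenvalues $p^{d-2i}$ for $0\le i<\lfloor n/2\rfloor$. They reduce
the calculation of $s_p(C_n)$ to a linear system in $\binom{n-2}2$
unknowns.
\item Each $v_M$ tends to the coefficient of $p^d$ in $A_{M,C_n}$ as
$p\to\infty$, and
\[
 \lim_{p\to\infty}s_p(C_n)=
 -\frac2{d!}\sum_{a=0}^{n-1}(-1)^a\binom{2n}a(n-a)^d
 -(2^n-2)\frac{2^n(2^{2n-2}-1)(-1)^nB_{2n-2}}{(2n-2)!}.
\]
\end{enumerate}
\end{theorem}

\subsection*{The method}
The proof of Theorem~\ref{thm:A} in \cite{Lyle} is the only earlier one
we know. It reopens the proof of the summand list in \cite{RSVdB2} and
follows multiplicities through its spectral sequence, its decomposition
theorem and its induction from a Borel subgroup. It also needs a
reconstruction of Borel invariants from Tate cohomology, an evaluation of
cosecant power sums, and a separate argument at $p=n-2$.

We use none of these steps. From \cite{RSVdB2} we take the statement of
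the summand list, on which the definition of $A$ rests, and the basic
properties of its members recalled below. No result of \cite{Lyle} is
assumed. The argument has three parts.
\begin{enumerate}
\item Keep the $\mathbb Z^n$-grading. If a syzygy target occurs with
shift $t/p$, then $t_i\ge0$ for all $i$, because the target is detected
by the cohomology of a complex living in nonnegative degrees. The same
inequality for the dual source reads $t_i\le p-1$.
\item In such a degree $t$, the complex defining $K\{j,k\}$ is a tilting
resolution of $\Sym^{j+|t|}\Bbbk^2$. Up to homotopy, all but one of its
terms are injective over the Frobenius kernel, so its cohomology is found
by dimension shifting. This expresses each syzygy column through
covariant columns and numbers of bounded compositions.
\item Tensor products of the same resolutions give one character identity
for a covariant source. It determines the whole column, and its value at
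$z=-1$ evaluates the fusion count that occurs in it.
\end{enumerate}

The main new point is the use of the bound in~(1) to reduce the problem
to~(2). Several other ingredients are borrowed. Passing to the Frobenius
kernel, truncating the defining resolution, matching syzygy summands with
cohomology modules, sorting degrees modulo $p$ and using fusion rules are
ideas of \cite{RSVdB1,RSVdB2}. Tilting complexes with a single
non-negligible term, and their tensor products, are studied for all
simple groups by Gruber \cite{Gruber}; we prove the case we need. We
follow \cite{Lyle} in comparing a syzygy column with the tail of its
resolution, in finding covariant targets by subtracting characters, and
in the treatment of binomial coefficients in Lemma~\ref{lem:poly}.

Section~\ref{sec:tilting} contains the calculations with representations
of $\SL_2$. Section~\ref{sec:push} determines the matrix, and
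Section~\ref{sec:poly} finishes the proof of Theorem~\ref{thm:A}.
Theorem~\ref{thm:B} is deduced in Section~\ref{sec:sig}.

\subsection*{Preliminaries and conventions}
Let $V=\Bbbk^2$ and $G=\SL(V)$, with Borel subgroup $B$ and first
Frobenius kernel $G_1$. We write $L(\lambda)$, $T(\lambda)$ and
$\nabla(\lambda)=\Sym^\lambda V$ for the simple, indecomposable tilting
and induced modules. They coincide for $\lambda\le p-1$, and hence for
$\lambda\le n-3$. Invariants and cohomology of $G_1$ are regarded as
$G$-modules through $G/G_1\cong G$. Characters lie in
$\mathbb Z[z^{\pm1}]$, and we put
\[
 \chi_\lambda=\ch\nabla(\lambda),\qquad m_i=z^i+z^{-i},\qquad
 \Delta=(z-z^{-1})^2,\qquad\text{so that}\qquad
 \Delta\chi_\lambda=m_{\lambda+2}-m_\lambda.
\]
A condition in square brackets stands for its indicator, and $[z^i]$
extracts a coefficient.

Give $S=\Sym(\Bbbk^n\otimes V)=\Bbbk[x_i,y_i]_{i=1}^n$ the
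$\mathbb Z^n$-grading with $S_\alpha=\bigotimes_i\nabla(\alpha_i)$.
Modules are graded by $\mathbb Q^n$, with
$N(\beta)_\alpha=N_{\alpha+\beta}$. Set $|\alpha|=\sum_i\alpha_i$ and
$\one=(1,\dots,1)$. Let $U\subset\Spec S$ be the set of matrices of rank
two; its complement has codimension $n-1$. For a $(G,S)$-module $N$, let
$\Phi N$ be $N^{G_1}$ with degrees divided by $p$, made into a
$(G,S)$-module through $G/G_1\cong G$ and $S^p\cong S$. The modules below
are defined over $\mathbb F_p$, so we ignore the Frobenius twist of
scalars.

Put $P_j=L(j)\otimes S$ for $0\le j\le n-3$, and
$M_j=\Ind_B^G(\Bbbk_j\otimes S/(y_1,\dots,y_n))$ for $1\le j\le n-3$,
where $\Bbbk_j$ has weight $j$. Then $M_j$ vanishes on $U$, and
$(M_j)_\alpha=\nabla(j+|\alpha|)$ for $\alpha\in\mathbb N^n$. We use the
following three results of \cite{RSVdB2}.
\begin{enumerate}[label=(R\arabic*)]
\item (\S3.1.) The functor $(-)^G$ is an equivalence from reflexive
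$(G,S)$-modules to reflexive $C_n$-modules, compatible with duals. Under
it, $\Phi$ corresponds to $F_*$.
\item (\S3.3.) The module $M_j$ has a $G\times\GL_n$-equivariant
resolution $E_{j,\bullet}$ with terms
\[
 E_{j,a}=\bigoplus_{\epsilon\in\{0,1\}^n,\ |\epsilon|=b_a}P_{c_a}(-\epsilon),
 \qquad
 (c_a,b_a)=\begin{cases}(j-a,\,a),&0\le a\le j,\\
                        (a-j-1,\,a+1),&j<a\le n-1.\end{cases}
\]
For $1\le j,k\le n-3$, the modules $K_{jk}=\ker(E_{j,k}\to E_{j,k-1})$
are indecomposable, nonfree and pairwise nonisomorphic. For the total
grading, $K_{jk}^\vee\cong K_{\bar j\bar k}(n)$, where $\bar j=n-2-j$.
\item (Theorem~1.6.) For $e\ge2$ and the total grading, the
indecomposable summands of $F_*^eC_n$ are, up to shift, exactly the
modules $S\{j\}=P_j^G$ and $K\{j,k\}=K_{jk}^G$.
\end{enumerate}
We call the $P_j$ and $K_{jk}$ \emph{standard} and use them to index $A$.

The \emph{class} of a finitely generated graded $(G,S)$-module $N$ is its
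Hilbert numerator at $s=1$:
\[
 \cl N=\Bigl((1-sz)^n(1-sz^{-1})^n\sum_\alpha s^{|\alpha|}\ch N_\alpha
 \Bigr)\Big|_{s=1}\in\mathbb Z[z^{\pm1}].
\]
It is additive on exact sequences and unaffected by shifts. We have
$\cl{P_j}=\chi_j$ and
\begin{equation}\label{eq:classes}
 \cl{K_{jk}}=\sum_{a=k+1}^{n-1}(-1)^{a-k-1}\binom n{b_a}\chi_{c_a},
 \qquad
 \cl{M_j}=\frac{z^{j+1}(1-z^{-1})^n-z^{-j-1}(1-z)^n}{z-z^{-1}}.
\end{equation}
None of these classes depends on $p$.

\section{Tilting resolutions and Frobenius-kernel cohomology}
\label{sec:tilting}
In this section $G$-modules are finite-dimensional, and we need only
$p\ge3$. A \emph{tilting resolution} is a bounded left resolution by
tilting modules. For $T$ tilting and $0\le c\le p-2$, let $\mu_c(T)$ be
the multiplicity of $L(c)$ as a direct summand of $T$. Write
$T\approx T'$ if these multiplicities agree for all $c$, and call $T$
\emph{negligible} if $T\approx0$. We recall three standard facts. For the
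first two, see \cite[Chapter~II.E]{Jantzen} and \cite[\S\S1--2]{Gruber}.
The third is the rank-one case of the Andersen--Jantzen formula
\cite{AJ}, \cite[II.12.15]{Jantzen}, combined with linkage.
\begin{enumerate}[label=(T\arabic*)]
\item Maps of modules lift to their tilting resolutions. A tilting
resolution of $X$ is the direct sum of a minimal one, which is unique up
to isomorphism, and of two-term complexes $T\xrightarrow{\,1\,}T$.
\item Tilting modules are closed under tensor products, the negligible
ones form a tensor ideal, and $L(p-2)\otimes L(c)\approx L(p-2-c)$ for
$c\le p-2$. An indecomposable negligible module is the tensor product of
a Frobenius twist with some $T(c)$, $p-1\le c\le2p-2$. Over $G_1$, this
$T(c)$ is the injective hull of $L(2p-2-c)$, and for $c\ge p$ its
character is $\chi_c+\chi_{2p-2-c}$. In particular, negligible modules
are $G_1$-injective.
\item Put $\kappa_i=0$ for even $i$ and $\kappa_i=p-2$ for odd $i$. For
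$i,u\ge0$ and $0\le c\le p-1$,
\[
 \ch H^i(G_1,\nabla(pu+c))=[c=\kappa_i]\,\chi_{u+i}.
\]
\end{enumerate}

Say that $X$ has \emph{type} $(u,T)$, where $T$ is tilting, if it has a
tilting resolution
\[
 0\to R_u\to\dots\to R_0\to X\to0
 \qquad\text{with}\qquad
 R_u\approx T\otimes L(p-2)^{\otimes u},\quad R_a\approx0\ \ (a<u).
\]
Tensoring resolutions shows that the tensor product of modules of types
$(u,T)$ and $(u',T')$ has type $(u+u',T\otimes T')$. Given such a
resolution, put $Z_a=\coker(R_{a+1}\to R_a)$, so that $Z_0=X$ and
$Z_u=R_u$. Dimension shifting gives exact sequences
\begin{equation}\label{eq:shift}
 0\to Z_{a+1}^{G_1}\to R_a^{G_1}\to Z_a^{G_1}\to H^{u-a}(G_1,R_u)\to0
 \qquad(0\le a<u).
\end{equation}

\begin{lemma}[{cf.\ \cite[Proposition~2.4]{Gruber}}]\label{lem:type}
For $u\ge0$ and $0\le c\le p-1$, the module $\nabla(pu+c)$ has type
$(u,L(c))$.
\end{lemma}
\begin{proof}
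Induct on $\lambda=pu+c$. The case $u=0$ is trivial. For $u\ge1$,
multiplication by $x_1y_2-x_2y_1$ and the product of binary forms give an
exact sequence
\[
 0\to\nabla(\lambda-p)\otimes L(p-2)\to
 \nabla(\lambda-p+1)\otimes L(p-1)\to\nabla(\lambda)\to0.
\]
By induction, the first term has type $(u-1,L(c)\otimes L(p-2))$. The
second has a resolution of length at most $u$ by negligible modules,
since $L(p-1)\approx0$. Lift the map to these resolutions and take its
cone.
\end{proof}

The next lemma will handle covariant sources. Define
$\psi(\sum_ia_iz^i)=\sum_ia_{pi}z^i$, and note that
$\psi(f(z)g(z^p))=\psi(f)\,g$.

\begin{lemma}\label{lem:invariants}
If $X$ has type $(u,T)$, then
\[
 \Delta\ch X^{G_1}=\psi(\Delta\ch X)+\mu_0(T)\,m_{u+2}-\mu_{p-2}(T)\,m_{u+1}.
\]
\end{lemma}
\begin{proof}
Put $\delta(X)=\Delta\ch X^{G_1}-\psi(\Delta\ch X)$. We first check that
$\delta$ vanishes on negligible modules. Tensoring with the Frobenius
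twist of $Y$ multiplies $\delta$ by $\ch Y$, so it is enough to treat
$T(c)$ for $p-1\le c\le2p-2$. By (T2), both terms of $\delta(T(c))$ equal
$m_2-m_0$ if $c=2p-2$, and both are zero otherwise.

Now \eqref{eq:shift} gives
$\delta(Z_a)+\delta(Z_{a+1})=\Delta\ch H^{u-a}(G_1,R_u)$ for $a<u$.
Hence $\delta(X)$ depends only on the type of $X$, and by
Lemma~\ref{lem:type} we may replace $X$ with
$\bigoplus_{c=0}^{p-2}\nabla(pu+c)^{\oplus\mu_c(T)}$. By (T3),
$\delta(\nabla(pu+c))$ is $m_{u+2}$ for $c=0$, is $-m_{u+1}$ for $c=p-2$,
and is zero otherwise.
\end{proof}

The last lemma of this section will handle syzygy sources. For a chain
complex $R$, let $R_{\le k}$ be the complex $R_k\to\dots\to R_0$, placed
in cohomological degrees $0,\dots,k$. We write $\HH$ for hypercohomology.

\begin{lemma}\label{lem:truncation}
Let $R$ be any tilting resolution of $\nabla(\lambda)$, where
$\lambda=pu+c\ge1$ and $0\le c\le p-1$. Put
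$\eta_r=[c=\kappa_{r-u}]\chi_r$ for $r\ge1$, and $\eta_r=0$ for $r\le0$.
\begin{enumerate}
\item For $a\ge0$, we have $\ch H_a(R^{G_1})=\eta_{u-a-1}$.
\item For $h,k\ge1$, the difference
\[
 \ch\HH^h(G_1,R_{\le k})-\sum_{a>k}(-1)^{a-k-1}\ch H^h(G_1,R_a)
\]
equals $[h\ge k]\,\eta_{u+h-k}$ if $u\le k$, and
$[h\le k]\,\eta_{u+h-k-1}-(-1)^{u-k-1}\eta_h$ if $u>k$.
\end{enumerate}
\end{lemma}
\begin{proof}
A summand $T\xrightarrow{\,1\,}T$ of $R$ contributes zero to both
expressions. (If it lies in degrees $k+1$ and $k$, it contributes
$\ch H^h(G_1,T)$ to each side of the difference.) By (T1) we may
therefore take $R$ as in Lemma~\ref{lem:type}. Then (T2) and (T3) give
$\ch H^r(G_1,R_u)=\eta_r$ for $r\ge1$.

(1) If $u=0$, then $R^{G_1}=L(\lambda)^{G_1}=0$. Let $u\ge1$. For $a=0$,
the last two terms of \eqref{eq:shift} both have character $\eta_u$, so
$R_0^{G_1}=Z_1^{G_1}$. Thus the cycles of $R^{G_1}$ in degree $a$ are
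$Z_{a+1}^{G_1}$ for every $a\ge0$, and
$H_a(R^{G_1})=\coker(R_{a+1}^{G_1}\to Z_{a+1}^{G_1})$. This cokernel is
$H^{u-a-1}(G_1,R_u)$ if $a+1<u$, and is zero otherwise.

(2) If $u\le k$, the sum is zero and $R_{\le k}$ is the whole resolution.
So the hypercohomology is $H^{h-k}(G_1,\nabla(\lambda))$, and (T3)
applies. If $u>k$, the sum is $(-1)^{u-k-1}\eta_h$ and the terms of
$R_{\le k}$ are $G_1$-injective. So the hypercohomology is
$H_{k-h}(R^{G_1})$, which is given by~(1) for $h\le k$ and vanishes for
$h>k$.
\end{proof}

\section{Frobenius pushforward of the standard modules}\label{sec:push}
Throughout this section $M$ is a standard module, and
$I=\{0,\dots,p-1\}^n$.

\subsection{The degrees of the syzygy targets}

\begin{lemma}\label{lem:multigraded}
As a $\mathbb Q^n$-graded $(G,S)$-module, $\Phi M$ is a direct sum of
shifts of standard modules.
\end{lemma}
\begin{proof}
Up to shift, $M^G$ is a summand of $F^2_*C_n$, so $F_*(M^G)$ is a summand
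of $F^3_*C_n$. Thus (R1), (R3) and the Krull--Schmidt theorem give the
assertion for the total grading. Let $X$ be a standard summand, with
inclusion $f$ and retraction $g$. Decomposing these maps by multidegree
gives $1_X=\sum_\alpha g_{-\alpha}f_\alpha$. The degree-zero
endomorphisms of $X$ form a local ring, so some $g_{-\alpha}f_\alpha$ is
invertible. Hence a shift of $X$ is a multigraded summand. Split it off
and repeat.
\end{proof}

Taking classes, we obtain
\begin{equation}\label{eq:covtargets}
 \sum_{l=0}^{n-3}A_{P_l,M}\,\chi_l
 =\cl{\Phi M}-\sum_{r,h=1}^{n-3}A_{K_{rh},M}\cl{K_{rh}}.
\end{equation}
A column of $A$ is therefore determined by $\cl{\Phi M}$ and the syzygy
entries.

We will also need duality with its exact shifts. For the total grading,
the canonical module of $C_n$ is $C_n(-2n)$. By the argument just given,
this identification and the one for $K_{jk}^\vee$ in (R2) hold for the
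multigrading with some shift. That shift is a multiple of $\one$, since
the modules are $\GL_n$-equivariant. So the canonical dual over $C_n$
corresponds under (R1) to $DN=N^\vee(-2\cdot\one)$, and
\begin{equation}\label{eq:duality}
 DP_j\cong P_j(-2\cdot\one),\qquad DK_{jk}\cong K_{\bar j\bar k}(-\one),
 \qquad D\Phi M\cong\Phi DM.
\end{equation}
The last isomorphism is graded duality for the finite Frobenius map of
$C_n$.

Put $C(K_{jk})=(E_{j,\bullet})_{\le k}$, and let $C(P_j)$ be $P_j$ in
cohomological degree zero. In both cases $C(M)$ is a complex of free
$S$-modules whose internal degrees lie in $\mathbb N^n$, and $M\to C(M)$
is a quasi-isomorphism over $U$.

\begin{lemma}\label{lem:U}
For $1\le h\le n-3$ there are isomorphisms of graded $(G,S)$-modules
\[
 H^h(U,M)\cong H^h(C(M))\qquad\text{and}\qquad
 H^h(U,\Phi M)\cong\HH^h(G_1,C(M)),
\]
where degrees in the last module are divided by $p$. In particular,
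$H^h(U,M)=M_r$ if $M=K_{rh}$, and $H^h(U,M)=0$ for all other standard
$M$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ denote the \v Cech complex for the cover of $U$ by the
nonvanishing loci of the Pl\"ucker coordinates, and consider
\[
 \mathcal C(M)\longrightarrow\mathcal C(C(M))\longleftarrow C(M).
\]
The left map is a quasi-isomorphism. Since the complement of $U$ has
codimension $n-1$, we have $H^0(U,S)=S$ and $H^i(U,S)=0$ for $0<i<n-2$.
So the cone of the right map has no cohomology below degree $n-2$. Both
maps therefore induce isomorphisms on $H^h$ and on $\HH^h(G_1,-)$.

Each intersection of sets in the cover is equivariantly a product of $G$
with an affine variety: use $G$ to normalize two independent vectors.
Hence each term of $\mathcal C(M)$ is a direct sum of copies of the
regular representation $\Bbbk[G]$, which is $G_1$-injective. It follows
that $\HH^h(G_1,\mathcal C(M))=H^h(\mathcal C(M)^{G_1})=H^h(U,\Phi M)$.
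\end{proof}

\begin{proposition}\label{prop:box}
If $K_{rh}(-t/p)$ is a summand of $\Phi M$, then $t\in I$. If $M=P_j$,
then moreover $t_i\le p-2$ for all $i$. Consequently, for $1\le h\le n-3$,
\begin{equation}\label{eq:box}
 \sum_{r=1}^{n-3}A_{K_{rh},M}\,\chi_r=\sum_{t\in I}\ch\HH^h(G_1,C(M)_t).
\end{equation}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:multigraded} and~\ref{lem:U}, $\HH^h(G_1,C(M))$ is a
direct sum with one term $M_r(-t/p)$ for each summand $K_{rh}(-t/p)$ of
$\Phi M$. Such a term is nonzero in degree $t/p$. Hence $C(M)_t\ne0$, and
$t\in\mathbb N^n$.

Now apply $D$. By \eqref{eq:duality}, $K_{\bar r\bar h}(t/p-\one)$ is a
summand of $\Phi DM$. If $M=K_{jk}$, then
$\Phi DM=(\Phi K_{\bar j\bar k})(-\one/p)$, so $K_{\bar r\bar h}(-t'/p)$
is a summand of $\Phi K_{\bar j\bar k}$ for $t'=(p-1)\one-t$. If $M=P_j$,
it is likewise a summand of $\Phi P_j$ for $t'=(p-2)\one-t$. In both
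cases the first paragraph gives $t'\in\mathbb N^n$, which proves the
bounds.

Finally, for $t\in I$, the only nonzero component of $M_r(-t/p)$ with
degree in $\frac1pI$ is $L(r)$, in degree $t/p$. This gives
\eqref{eq:box}.
\end{proof}

\subsection{Covariant sources}
Define the Laurent polynomials
\begin{gather*}
 q=\Bigl(\frac{(1-z^p)(1-z^{-p})}{(1-z)(1-z^{-1})}\Bigr)^n,\qquad
 \Theta_j=\psi(\Delta\chi_jq),\\
 \Gamma=z^2(1-z^{-1})^{n+1}+z^{-2}(1-z)^{n+1}.
\end{gather*}

\begin{proposition}\label{prop:cov}
For $0\le j\le n-3$, put $\phi_j=-2^{-n-2}\Theta_j(-1)$. Then
\begin{equation}\label{eq:cov}
 A_{K_{rh},P_j}=[r=h]\,\phi_j\qquad\text{and}\qquad
 \Delta\cl{\Phi P_j}=\Theta_j+\phi_j\Gamma.
\end{equation}
\end{proposition}
\begin{proof}
For $t\in I$, the module $T_t=L(j)\otimes S_t$ is tilting. Put
\[
 T=\bigoplus_{t\in I}T_t=L(j)\otimes\bigl(L(0)\oplus\dots\oplus L(p-1)\bigr)^{\otimes n}.
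\]
By (T2) we have $T\otimes L(p-2)\approx T$, so $\mu_0(T)=\mu_{p-2}(T)$.
Call this number $\phi$. By (T3),
\begin{equation}\label{eq:fusion}
 \sum_{t\in I}\ch H^h(G_1,T_t)=\phi\,\chi_h\qquad(h\ge1),
\end{equation}
and \eqref{eq:box} gives $A_{K_{rh},P_j}=[r=h]\phi$.

Write $\alpha\in\mathbb N^n$ as $t+pu$ with $t\in I$ and
$u\in\mathbb N^n$. By Lemma~\ref{lem:type}, $L(j)\otimes S_\alpha$ has
type $(|u|,T_t)$, so Lemma~\ref{lem:invariants} gives
\[
 \Delta\ch(\Phi P_j)_{\alpha/p}=\psi(\Delta\chi_j\ch S_\alpha)
 +\mu_0(T_t)\,m_{|u|+2}-\mu_{p-2}(T_t)\,m_{|u|+1}.
\]
Multiply by $s^{|\alpha|/p}(1-sz)^n(1-sz^{-1})^n$, sum over $\alpha$, and
set $s=1$. The factor $(1-sz)^n(1-sz^{-1})^n$ passes inside $\psi$ as
$(1-sz^p)^n(1-sz^{-p})^n$, so the first term on the right gives
$\Theta_j$. Since $\sum_u(sz^{\pm1})^{|u|}=(1-sz^{\pm1})^{-n}$, the other
two give
\[
 \phi\,\bigl((z^2-z)(1-z^{-1})^n+(z^{-2}-z^{-1})(1-z)^n\bigr)=\phi\,\Gamma.
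\]
Thus $\Delta\cl{\Phi P_j}=\Theta_j+\phi\Gamma$. At $z=-1$ we have
$\Delta=0$ and $\Gamma=2^{n+2}$, so $\phi=\phi_j$.
\end{proof}

\subsection{Syzygy sources}
Fix $1\le j,k\le n-3$, and for integers $u,r$ put
\[
 e_{u,r}=\#\{t\in I:\ j+|t|=pu+\kappa_{r-u}\}.
\]
This number is zero unless $0\le u\le n-1$.

\begin{proposition}\label{prop:syz}
For $1\le r,h\le n-3$, we have
\begin{equation}\label{eq:syzK}
\begin{split}
 A_{K_{rh},K_{jk}}={}&[r=h]\sum_{a=k+1}^{n-1}(-1)^{a-k-1}
   \Bigl(\binom n{b_a}\phi_{c_a}-e_{a,h}\Bigr)\\
 &+[h\ge\max(k,r)]\,e_{r+k-h,r}+[h\le\min(k,r)]\,e_{r+k+1-h,r}.
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{eq:syzclass}
 \cl{\Phi K_{jk}}=\sum_{a=k+1}^{n-1}(-1)^{a-k-1}\binom n{b_a}\cl{\Phi P_{c_a}}
 +\sum_{a=k}^{n-3}\sum_{r=1}^{n-3}(-1)^{a-k}e_{r+a+1,r}\cl{M_r}.
\end{equation}
\end{proposition}
\begin{proof}
Let $t\in I$. The terms of $(E_{j,\bullet})_t$ are sums of modules
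$L(c_a)\otimes S_{t-\epsilon}$, which are tilting because all $t_i<p$. So
$(E_{j,\bullet})_t$ is a tilting resolution of $\nabla(j+|t|)$, and
Lemma~\ref{lem:truncation} applies. Summing its $\eta_r$, for $r\ge1$,
over those $t\in I$ with $\lfloor(j+|t|)/p\rfloor=u$ gives
$e_{u,r}\chi_r$.

As $t$ runs through $I$, the vector $t-\epsilon$ takes each value in
$\{0,\dots,p-2\}^n$ once, and at its other values $S_{t-\epsilon}$ is
zero or negligible. Hence \eqref{eq:fusion} gives
\[
 \sum_{t\in I}\ch H^h(G_1,(E_{j,a})_t)=\binom n{b_a}\phi_{c_a}\chi_h.
\]
Now sum Lemma~\ref{lem:truncation}(2) over $t\in I$ and use
\eqref{eq:box}. The coefficient of $\chi_r$ is \eqref{eq:syzK}.

For the class, put $\mathcal H_a=H_a(\Phi E_{j,\bullet})$. Since $\Phi$
is left exact, $\mathcal H_a=0$ for $a\ge n-2$, and the cycles in degree
$k$ are $\Phi K_{jk}$. By additivity,
\begin{equation}\label{eq:euler}
 \cl{\Phi K_{jk}}=\sum_{a=k+1}^{n-1}(-1)^{a-k-1}\cl{\Phi E_{j,a}}
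 +\sum_{a=k}^{n-3}(-1)^{a-k}\cl{\mathcal H_a}.
\end{equation}
Fix $1\le a\le n-3$ and set $K_{j,n-2}=E_{j,n-1}$. As in the proof of
Lemma~\ref{lem:U}, taking $G_1$-invariants is exact over $U$. So
$0\to\Phi K_{j,a+1}\to\Phi E_{j,a+1}\to\Phi K_{j,a}\to0$ is exact on $U$.
These modules are reflexive and hence equal their sections over $U$. The
long exact sequence therefore gives
\[
 \mathcal H_a=\coker(\Phi E_{j,a+1}\to\Phi K_{j,a})
 \cong\ker\bigl(H^1(U,\Phi K_{j,a+1})\to H^1(U,\Phi E_{j,a+1})\bigr).
\]
By Lemma~\ref{lem:U} and Proposition~\ref{prop:box}, both cohomology
modules are direct sums of modules $M_r(-t/p)$ with $t\in I$. For the
terms of $E_{j,\bullet}$ this uses the bound $p-2$, which leaves room for
the shift by $\epsilon$.

Each $M_r(-t/p)$ is generated by the simple module $L(r)$ in degree
$t/p$, and it vanishes in the other degrees of $\frac1pI$. A
degree-preserving map between two such modules is thus a scalar if they
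have the same $(r,t)$, and is zero otherwise. It follows that the kernel
$\mathcal H_a$ is again a direct sum of such modules, and that we can
count them in the degrees $\frac1pI$. By Lemma~\ref{lem:truncation}(1),
exactly $e_{r+a+1,r}$ of them are shifts of $M_r$. Substituting in
\eqref{eq:euler} proves \eqref{eq:syzclass}.
\end{proof}

\subsection{Example: the quadric cone in characteristic three}
For $n=4$ and $p=3$, we have $q=(z+1+z^{-1})^8$,
$\Gamma=20-15m_1+6m_2-m_3$, and
\[
 \Theta_0=-646+120m_1+195m_2+8m_3,\qquad
 \Theta_1=-1024+93m_1+384m_2+35m_3.
\]
Both take the value $-512$ at $z=-1$, so $\phi_0=\phi_1=8$. Then
\eqref{eq:cov} gives $\cl{\Phi P_0}=243$ and
$\cl{\Phi P_1}=432+27\chi_1$. For the source $K_{11}$ we have
$e_{1,1}=10$, $e_{3,1}=1$ and $\cl{M_1}=0$. So
$A_{K_{11},K_{11}}=4\phi_0-\phi_1+e_{1,1}+e_{3,1}=35$ and
$\cl{\Phi K_{11}}=540-27\chi_1$. Since $\cl{K_{11}}=4-\chi_1$,
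equation~\eqref{eq:covtargets} yields
\[
 A_4(3)=\begin{pmatrix}211&400&400\\8&35&8\\8&8&35\end{pmatrix}
\]
in the order $P_0,P_1,K_{11}$. This agrees with \cite[\S3.5]{Lyle}.

\section{Polynomial formulas and the degree bound}\label{sec:poly}
It remains to see how $e_{u,r}$ and $\Theta_j$ depend on $p$. For real
$x$, put
\[
 f(x)=\frac1{d!}\sum_{0\le a<n+x}(-1)^a\binom{2n}a(n+x-a)^d.
\]

\begin{lemma}\label{lem:poly}
Each $e_{u,r}$ is a polynomial in $p$ of degree at most $n-1$. For
$0\le j\le n-3$, the coefficient $[z^i]\Theta_j$ vanishes if $|i|\ge n$.
It is always a polynomial in $p$ of degree at most $d$, in which $p^d$
has coefficient $4(j+1)f(i)$.
\end{lemma}
\begin{proof}
The coefficient of $z^N$ in $(1-z)^{-\ell}$ is zero for $N<0$, and it
equals the polynomial $\binom{N+\ell-1}{\ell-1}$ for all $N>-\ell$. So
for integers $\gamma$ and $0<b<\ell$, and for every $p\ge1$,
\begin{equation}\label{eq:binomial}
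 [z^{\gamma p-b}]\Bigl(\frac{1-z^p}{1-z}\Bigr)^{\ell}
 =\sum_{0\le a<\gamma}(-1)^a\binom\ell a\binom{(\gamma-a)p-b+\ell-1}{\ell-1},
\end{equation}
where the right side is read as a polynomial in $p$. The number $e_{u,r}$
has this form with $\ell=n$ and $b\in\{j,j+2\}$, where $1\le j\le n-3$.

Next, $q=z^{-n(p-1)}((1-z^p)/(1-z))^{2n}$ and
$\Delta\chi_j=m_{j+2}-m_j$, with $j+2<n$. All exponents of
$\Delta\chi_jq$ therefore lie strictly between $-np$ and $np$. Apply
\eqref{eq:binomial} with $\ell=2n$, $\gamma=n+i$ and $b=n\pm(j+2)$,
$n\pm j$. Writing $g(y)=\binom{y+n-1}{2n-1}$, we get
\[
 [z^i]\Theta_j=\sum_{0\le a<n+i}(-1)^a\binom{2n}a\,g_j\bigl((n+i-a)p\bigr),
\]
where $g_j(y)=g(y+j+2)+g(y-j-2)-g(y+j)-g(y-j)$. By Taylor's formula,
$g_j$ has the same leading term as $((j+2)^2-j^2)g''$, namely
$4(j+1)y^d/d!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The Laurent polynomials $\Delta\chi_l$ are linearly independent, and
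neither they, nor $\Gamma$, nor the classes \eqref{eq:classes} depend on
$p$. By \eqref{eq:covtargets} and \eqref{eq:cov}, the column
$A_{\bullet,P_j}$ is therefore the image of $([z^i]\Theta_j)_{|i|<n}$
under a rational linear map depending only on $n$. By
\eqref{eq:covtargets} and Proposition~\ref{prop:syz}, the entries of
\begin{equation}\label{eq:tail}
 A_{\bullet,K_{jk}}-\sum_{a=k+1}^{n-1}(-1)^{a-k-1}\binom n{b_a}A_{\bullet,P_{c_a}}
\end{equation}
are linear combinations of the $e_{u,r}$ with integer coefficients
independent of $p$. Since $n-1<d$, Lemma~\ref{lem:poly} completes the
proof.
\end{proof}

\section{Signatures and characteristic limits}\label{sec:sig}
We now prove Theorem~\ref{thm:B}. Let $\rho$ be the row of ranks of the
standard modules. It does not depend on $p$, and $\rho A=p^d\rho$.

\subsection{Rationality}
This is the Perron argument of \cite[Proposition~3.3.1]{SVdB}, as used in
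\cite[\S2]{Lyle}. The ring $C_n$ is strongly $F$-regular
\cite[Theorem~7.14]{HH}, so each member of $\mathscr G_n$ has a free
summand in some pushforward. Together with (R3), this makes $A$
primitive. Hence $p^d$ is a simple eigenvalue and $p^{-de}A^e\to v\rho$,
where $v=(v_M)$ is the positive vector with $Av=p^dv$ and $\rho v=1$. The
projection $v\rho$ is $\adj(p^dI-A)$ divided by its nonzero trace, where
$I$ now denotes the identity matrix. Part~(1) follows from
Theorem~\ref{thm:A}.

\subsection{The Riemann--Roch eigenrows}
Consider the even power series
\[
 \tau_N(x)=\Bigl(\frac x{2\sinh(x/2)}\Bigr)^{2n}
           \Bigl(\frac{\sinh x}x\Bigr)^2\cl N(e^x),
\]
and let $w_i$ be the row with entries $[x^{2i}]\tau_M$, for
$0\le i<\lfloor n/2\rfloor$. These are the rows obtained from
Riemann--Roch in \cite[Theorem~6.2]{Lyle}, and $w_0=\rho$. We verify the
eigenrow identities directly.

For a Laurent polynomial $g$, we have
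$\psi(g)(e^x)=p^{-1}\sum_{\zeta^p=1}g(\zeta e^{x/p})$. Both $\Gamma(e^x)$
and, for $\zeta\ne1$, the series $q(\zeta e^{x/p})$ are divisible by
$x^{n+1}$. So \eqref{eq:cov} gives
\[
 \sinh^2(x)\,\cl{\Phi P_j}(e^x)\equiv\frac1p\sinh^2(x/p)\,\chi_j(e^{x/p})
 \Bigl(\frac{\sinh(x/2)}{\sinh(x/2p)}\Bigr)^{2n}\pmod{x^{n+1}}.
\]
For $M=P_j$, this says that
$\tau_{\Phi M}(x)\equiv p^d\tau_M(x/p)\pmod{x^{n-1}}$. By
\eqref{eq:classes}, each $\cl{M_r}(e^x)$ is divisible by $x^{n-1}$, so
\eqref{eq:syzclass} extends the congruence to $M=K_{jk}$. Thus
$w_iA=p^{d-2i}w_i$. The row $w_i$ is nonzero, because
$(e^x-2+e^{-x})^i=x^{2i}+\cdots$ is a linear combination of
$\chi_0(e^x),\dots,\chi_i(e^x)$. Having distinct eigenvalues, the $w_i$
are independent, and $w_iv=[i=0]$.

By \eqref{eq:duality}, the permutation $D$ of the standard modules
commutes with $A$ and so fixes $v$. It also fixes each $w_i$, since
reindexing \eqref{eq:classes} gives
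$\cl{K_{\bar j\bar k}}=\cl{K_{jk}}+(-1)^k\cl{M_j}$. The conditions $Dy=y$
and $w_iy=[i=0]$ therefore define an affine space of dimension
\[
 n-2+\Bigl\lceil\frac{(n-3)^2}2\Bigr\rceil-\Bigl\lfloor\frac n2\Bigr\rfloor
 =\binom{n-2}2,
\]
in which $v$ is the only solution of $Ay=p^dy$. This proves part~(2).

\subsection{The limit}
In \cite[\S5]{Lyle}, the limit is identified with a leading coefficient
by means of a uniform Hilbert--Kunz estimate. We observe instead that the
leading term of $A$ has rank one. Let $v_\infty=[p^d]A_{\bullet,P_0}$. By
Lemma~\ref{lem:poly} and the proof of Theorem~\ref{thm:A}, we have
$[p^d]A_{\bullet,P_j}=(j+1)v_\infty$, and \eqref{eq:tail} has degree less
than $d$. Hence $p^{-d}A=v_\infty\rho+O(p^{-1})$. The vector $v$ is
bounded, since it is positive and $\rho v=1$. Therefore
\[
 v=p^{-d}Av=v_\infty+O(p^{-1}).
\]

It remains to evaluate the free coordinate. The coefficient of $\chi_0$
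in a virtual character $g$ is $-\frac12[z^0]\Delta g$. We have
$[z^0]\Gamma=2\binom n1+2\binom n2$, and $\chi_0$ has coefficient
$\binom n{r+2}$ in $\cl{K_{rr}}$. So \eqref{eq:covtargets} and
\eqref{eq:cov} give $A_{P_0,P_0}=-\frac12[z^0]\Theta_0-(2^n-2)\phi_0$,
and Lemma~\ref{lem:poly} gives
\[
 \lim_{p\to\infty}s_p(C_n)=-2f(0)+(2^n-2)\,2^{-n}\sum_{i\in\mathbb Z}(-1)^if(i).
\]
The function $f$ is the second derivative of the $2n$-fold convolution of
the indicator of $[-\frac12,\frac12]$. Its Fourier transform is
$-\xi^2(2\sin(\xi/2)/\xi)^{2n}$. Poisson summation and Euler's evaluation
of the zeta function at $2n-2$ give
\[
 \sum_{i\in\mathbb Z}(-1)^if(i)=-2^{2n}\sum_{l\in2\mathbb Z+1}(l\pi)^{2-2n}
 =-\frac{2^{2n}(2^{2n-2}-1)(-1)^nB_{2n-2}}{(2n-2)!}.
\]
This proves part~(3).\qed

\section{Concluding remarks}
The proof takes the summand list (R3) as given and does not reprove it.
Beyond (R2) and (R3), the hypothesis $p\ge n-2$ is used only to make
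$\nabla(0),\dots,\nabla(n-3)$ simple and tilting. This is why the
endpoint $p=n-2$ needs no special treatment.

We have not revisited the explicit signatures of $C_4$, $C_5$ and $C_6$
or the factorization of the characteristic polynomial in \cite{Lyle}. The
key input to that factorization is the boundary transfer of
\cite[Lemma~6.4]{Lyle}, which shows that \eqref{eq:tail} involves only
bounded-composition counts. In the present approach that property is
visible in Proposition~\ref{prop:syz}.

\end{document}
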